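\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{fct}[thm]{Fact}

\DeclareMathOperator{\dom}{dom}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\baire}{{}^\omega\omega}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\eL}{\mathbf{L}}
\newcommand{\Vee}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\non}{\mathbf{non}}

\begin{document}

\title[A short construction of an indestructible \emph{med} family]
{A short construction of a Sacks indestructible co-analytic maximal eventually different family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fischer and Schrittesser that, in $\eL$, some co-analytic maximal eventually different family survives all countable support iterations and products of Sacks forcing. The family is built without reference to forcing, and it stays maximal in every outer model with no eventually different real over $\eL$.
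\end{abstract}

\maketitle

\section{Introduction}

The Axiom of Choice provides maximal families of reals of many kinds, and for each kind one may ask how simply such a family can be defined. An infinite maximal almost disjoint (\emph{mad}) family is never analytic \cite{mathias}, although in $\eL$ it can be co-analytic \cite{miller}.

Families of functions behave differently. Call $f,g\in\baire$ \emph{eventually different} if they agree in only finitely many places. A set of pairwise eventually different functions is an \emph{ed family}, and it is a \emph{med family} if it is maximal under inclusion. Horowitz and Shelah \cite{HS} found a Borel \emph{med} family. Since \emph{med} families are uncountable, one of size less than $\mathfrak c$ cannot be analytic. Fischer and Schrittesser showed that it can be co-analytic, even when $\mathfrak d$ is small.

\begin{thm}[{\cite[Theorems 1 and 9]{FS}}]\label{t.FS}
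In $\eL$ there is a lightface $\Pi^1_1$ \emph{med} family that remains maximal after every countable support iteration or product of Sacks forcing, of any length. Hence, for any cardinal $\kappa>\aleph_1$ of uncountable cofinality, it is consistent that $\mathfrak d=\aleph_1<\mathfrak c=\kappa$ and some $\Pi^1_1$ \emph{med} family has size $\aleph_1$.
\end{thm}

Their proof reads each new real continuously from countably many Sacks reals, and then uses a second fusion argument to diagonalize against the resulting continuous functions. Fischer and Schembecker \cite{FSc} extended this method to other kinds of families, relying on the same lemma on continuous reading. Fischer and Switzer \cite{FSw} found another approach to iterations, through \emph{tight} families and a preservation theorem for them.

\medskip

We derive Theorem~\ref{t.FS} from a stronger statement whose proof uses no forcing.

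\begin{thm}\label{t.main}
In $\eL$ there is a lightface $\Pi^1_1$ \emph{med} family that remains maximal, and is defined by the same formula, in every outer model with no eventually different real over $\eL$.
\end{thm}

The condition on the outer model is necessary, since an eventually different real over $\eL$ can be added to any \emph{ed} family contained in $\eL$. Sacks extensions satisfy the condition by a classical fusion argument, which we include.

The construction runs through the partial functions of the ground model. The $\xi$th member of the family copies the $\xi$th partial function on a thin set $B_\xi$, if that is possible. Elsewhere it avoids everything seen so far. Because the sets $B_\xi$ are almost disjoint, only countably many members can ever prevent us from copying a part of a given function. Countably many obstacles are easy to remove.

\medskip

The closest argument is Pelayo G\'omez's recent proof that $\mathfrak d=\aleph_1$ implies $\mathfrak a=\aleph_1$ \cite{PG}, which also gives a \emph{mad} family surviving all $\baire$-bounding forcings. He applies domination twice, first to find a countable stage $\alpha$ and then to control the members built before $\alpha$. Later members are kept out of the way by a system of reserved intervals. Our proof of maximality has the same outline. For functions, one fixed almost disjoint family can replace the reservations, and infinite equality can replace domination. The device of overwriting a default function on a set taken from an almost disjoint family comes from \cite{HS}. The passage from $\Sigma^1_2$ to $\Pi^1_1$ is that of \cite[Theorem 8]{FS}, which follows T\"ornquist \cite{T}. We use no result of these papers without proof.

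\medskip

Section~\ref{s.prelim} fixes notation. Section~\ref{s.ed} shows that Sacks extensions have no eventually different reals and proves a lemma about all such extensions. Section~\ref{s.main} contains the construction and the proofs of both theorems. Section~\ref{s.ned} records two by-products, and Section~\ref{s.open} two questions.

\section{Notation and preliminaries}\label{s.prelim}

A \emph{partial function} is a function from a subset of $\omega$ to $\omega$, identified with its graph. We write $f\perp g$ if $f\cap g$ is finite. For total functions this is eventual difference. An \emph{ed} family $\mathcal E$ is maximal exactly when no $f\in\baire$ satisfies $f\perp h$ for all $h\in\mathcal E$. Given partial functions $u_0,u_1,\dots$, there is a total $d$ with $d\perp u_k$ for all $k$: let $d(n)$ be the least number that none of $u_0,\dots,u_n$ takes at $n$.

Fix a recursive bijection $\#\colon{}^{<\omega}2\to\omega$. For $n\in\omega$ and $x\in{}^\omega2$ put
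\[
I_n=\{\#(s)\mid s\in{}^n2\},\qquad B(x)=\{\#(x\res n)\mid n\in\omega\}.
\]
The finite sets $I_n$ partition $\omega$, each $B(x)$ meets every $I_n$, and $B(x)\cap B(y)$ is finite for $x\ne y$. A partial function $g$ \emph{catches} $f\in\baire$ if $f\res I_n\subseteq g$ for infinitely many $n$.

An \emph{outer model} of $\Vee$ is a transitive model $\W\supseteq\Vee$ of ZFC with the same ordinals, such as a generic extension or $\Vee$ itself. It has \emph{no eventually different real over $\Vee$} if each $f\in\baire\cap\W$ agrees infinitely often with some $g\in\baire\cap\Vee$.

\medskip

Sacks forcing consists of the perfect subtrees of ${}^{<\omega}2$, smaller trees being stronger. For such a tree $p$ and $s\in{}^n2$, let $p*s$ be the subtree that follows the directions $s(0),\dots,s(n-1)$ at the first $n$ splittings. Write $q\le_n p$ if $q*s\subseteq p*s$ for all $s\in{}^n2$.

Let $\bbP$ be a countable support iteration or product of Sacks forcing, $F$ a finite set of coordinates, and $\sigma\colon F\to{}^n2$. We obtain $\bar p*\sigma$ from $\bar p\in\bbP$ by replacing $\bar p(i)$ with $\bar p(i)*\sigma(i)$ for $i\in F$. Write $\bar q\le_{F,n}\bar p$ if $\bar q\le\bar p$ and $\bar q(i)\le_n\bar p(i)$ for $i\in F$. In an iteration the entries are names, and the last relation is to be forced by $\bar q\res i$. We use the basic facts about fusion, from \cite{BL} for iterations and \cite{B} for products, in the following form.

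\begin{fct}\label{f.fusion}\leavevmode
\begin{enumerate}[(a)]
\item The conditions $\bar p*\sigma$, for $\sigma\colon F\to{}^n2$, form a maximal antichain below $\bar p$. If $\bar q\le_{F,n}\bar p$, then $\bar q*\sigma\le\bar p*\sigma$.
\item If $\bar r\le\bar p*\sigma$, then $\bar q*\sigma\le\bar r$ for some $\bar q\le_{F,n}\bar p$.
\item Suppose $\bar p_{n+1}\le_{F_n,n}\bar p_n$ for all $n$, where the $F_n$ increase and their union contains the support of each $\bar p_n$. Then the $\bar p_n$ have a common lower bound.
\end{enumerate}
\end{fct}

\section{Extensions without eventually different reals}\label{s.ed}

The first lemma is classical, and its proof is the usual proof of the Sacks property. It is our only forcing argument.

\begin{lem}\label{l.sacks}
A countable support iteration or product of Sacks forcing adds no eventually different real and is $\baire$-bounding.
\end{lem}

\begin{proof}
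Let $\bar p_0\Vdash\dot f\in\baire$, and partition $\omega$ into sets $J_n$ of size $2^{n^2}$. We build a sequence as in Fact~\ref{f.fusion}(c), choosing the $F_n$ by the usual bookkeeping so that $|F_n|\le n$.

Given $\bar p_n$, apply (b) once for each $\sigma\colon F_n\to{}^n2$ in turn. This yields $\bar p_{n+1}\le_{F_n,n}\bar p_n$ such that every $\bar p_{n+1}*\sigma$ decides $\dot f\res J_n$. There are at most $|J_n|$ such $\sigma$, so we can list the decided values as $\langle s_m\mid m\in J_n\rangle$, allowing repetitions. By (a), $\bar p_{n+1}$ forces that $\dot f\res J_n=s_m$ for some $m\in J_n$.

Put $g(m)=s_m(m)$. A lower bound of the $\bar p_n$ forces that $\dot f$ agrees with $g$ somewhere in each $J_n$. It also forces $\dot f(m)\le\max_{j\in J_n}s_j(m)$ for all $n$ and $m\in J_n$.
\end{proof}

Part (a) of the next lemma is the familiar coding of blocks by integers (compare \cite[Section 2.4]{BJ}). Part (b) is a variant of \cite[Proposition 13]{FS}, with a guess in place of a bound.

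\begin{lem}\label{l.catch}
Let $\W$ be an outer model with no eventually different real over $\Vee$, and let $f\in\baire\cap\W$.
\begin{enumerate}[(a)]
\item Some $g\in\baire\cap\Vee$ catches $f$.
\item Suppose $g\in\baire\cap\Vee$ catches $f$, and $\langle u_k\mid k\in\omega\rangle\in\Vee$ is a sequence of functions with $f\perp u_k$ for all $k$. Then some $g'\subseteq g$ in $\Vee$ catches $f$ and satisfies $g'\perp u_k$ for all $k$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) In $\Vee$, fix bijections $e_n\colon{}^{I_n}\omega\to\omega$. Take $b\in\baire\cap\Vee$ agreeing infinitely often with $n\mapsto e_n(f\res I_n)$, and let $g=\bigcup_n e_n^{-1}(b(n))$.

(b) Let $N$ be the infinite set $\{n\mid f\res I_n\subseteq g\}$. In $\Vee$, define the decreasing sets
\[
C_k=\{n\mid g\res I_n\text{ is disjoint from }u_0\cup\dots\cup u_k\}.
\]
Since $f\perp u_j$ for all $j$, each $C_k$ contains all but finitely many elements of $N$. Let $a(k)$ be the least element of $N\cap C_k$ above $k$. Take $b\in\baire\cap\Vee$ agreeing infinitely often with $a$, and put
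\[
A=\{b(k)\mid k\in\omega,\ b(k)\in C_k\},\qquad g'=g\res\bigcup_{n\in A}I_n.
\]
Both lie in $\Vee$. Whenever $b(k)=a(k)$, this number is in $A\cap N$ and exceeds $k$. So $A\cap N$ is infinite, and $g'$ catches $f$. Finally, $A\setminus C_k\subseteq\{b(j)\mid j<k\}$ is finite, so $g'\perp u_k$.
\end{proof}

\section{Constructing the family}\label{s.main}

We first check that a $\Sigma^1_2$ family is enough.

\begin{lem}\label{l.coding}
For every $\Sigma^1_2$ \emph{ed} family $\mathcal E$ there is a $\Pi^1_1$ \emph{ed} family $\mathcal E'$ of the same size with the following property. In every outer model in which $\mathcal E$ is maximal, $\mathcal E'$ is maximal and is defined by the same $\Pi^1_1$ formula.
\end{lem}

\begin{proof}
Every $\Pi^1_1$ relation is uniformized by a function with $\Pi^1_1$ graph \cite[4E.4]{Mo}, so $\mathcal E$ is the domain of such a function $R$. Fix a recursive bijection $\pi\colon\omega^2\to\omega$. For $h\in\mathcal E$ and $z=R(h)$, define
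\[
h'(2n)=h(n),\qquad h'(2n+1)=\pi(h(n),z(n)),
\]
and let $\mathcal E'=\{h'\mid h\in\mathcal E\}$. Each of these two values determines $h(n)$, so $\mathcal E'$ is an \emph{ed} family of the same size as $\mathcal E$. It is defined by the $\Pi^1_1$ formula $\varphi(y)$ saying that the pair $(h,z)$ decoded from the values $y(2n+1)$ is in $R$, and that $y(2n)=h(n)$ for all $n$.

Suppose $\mathcal E$ is maximal in $\W$, and let $f\in\baire\cap\W$. Some $h\in\mathcal E$ agrees infinitely often with $n\mapsto f(2n)$, and then $h'$ agrees infinitely often with $f$. So $\mathcal E'$ is maximal in $\W$. The statement that $\varphi$ defines an \emph{ed} family is $\Pi^1_2$. By Shoenfield absoluteness, $\varphi$ defines in $\W$ an \emph{ed} family containing $\mathcal E'$, and by maximality that family is $\mathcal E'$.
\end{proof}

\begin{thm}\label{t.CH}
Assume CH. There is an \emph{ed} family $\mathcal E$ of size $\aleph_1$ that is maximal in every outer model with no eventually different real over $\Vee$. If $\Vee=\eL$, then $\mathcal E$ can be chosen $\Sigma^1_2$.
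\end{thm}

\begin{proof}
List all partial functions as $\langle g_\xi\mid\xi<\omega_1\rangle$. Choose distinct $x_\xi\in{}^\omega2$ for $\xi<\omega_1$, and write $B_\xi=B(x_\xi)$. We define $h_\xi\in\baire$ by recursion.

At stage $\xi$, choose $d_\xi\in\baire$ with $d_\xi\perp h_\eta$ and $d_\xi\perp g_\eta$ for all $\eta<\xi$. Call $\xi$ \emph{active} if $g_\xi\res B_\xi\perp h_\eta$ for all $\eta<\xi$, and put
\begin{equation}\label{e.h}
h_\xi(m)=
\begin{cases}
g_\xi(m)&\text{if $\xi$ is active and $m\in B_\xi\cap\dom(g_\xi)$,}\\
d_\xi(m)&\text{otherwise.}
\end{cases}
\end{equation}
Whether or not $\xi$ is active, $h_\xi\perp h_\eta$ for all $\eta<\xi$. So $\mathcal E=\{h_\xi\mid\xi<\omega_1\}$ is an \emph{ed} family of size $\aleph_1$. Moreover,
\begin{equation}\label{e.key}
g_\alpha\res B_\xi\perp h_\eta\qquad\text{whenever }\alpha<\eta<\xi.
\end{equation}
Indeed, $h_\eta$ equals $d_\eta$ on $B_\xi$ outside the finite set $B_\xi\cap B_\eta$, and $d_\eta\perp g_\alpha$.

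\medskip

Let $\W$ be an outer model with no eventually different real over $\Vee$. Suppose that $f\in\baire\cap\W$ satisfies $f\perp h$ for all $h\in\mathcal E$. By Lemma~\ref{l.catch}(a), some total $g_\alpha$ catches $f$. The set $\{h_\eta\mid\eta\le\alpha\}$ is countable in $\Vee$. So Lemma~\ref{l.catch}(b) gives a partial function $g_\xi\subseteq g_\alpha$ that catches $f$ and satisfies $g_\xi\perp h_\eta$ for all $\eta\le\alpha$.

Then $\xi$ is active: the indices $\eta\le\alpha$ are covered by the choice of $g_\xi$, and any remaining $\eta<\xi$ by \eqref{e.key}. Hence $g_\xi\res B_\xi\subseteq h_\xi$. Since $g_\xi$ catches $f$ and $B_\xi$ meets every $I_n$, the functions $h_\xi$ and $f$ agree infinitely often. This contradiction shows that $\mathcal E$ is maximal in $\W$.

\medskip

Now assume $\Vee=\eL$. Let $g_\xi$ be the $<_{\eL}$-least partial function not listed earlier, $x_\xi$ the $<_{\eL}$-least element of ${}^\omega2$ not chosen earlier, and $d_\xi$ the $<_{\eL}$-least function as required above. The partial functions have order type $\omega_1$ under $<_{\eL}$, so all of them are listed.

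\begin{clm}
With these choices, $\mathcal E$ is $\Sigma^1_2$.
\end{clm}

We use two standard facts about $\mathrm{HC}=\eL_{\omega_1}$, both without parameters. The map $y\mapsto\{z\mid z<_{\eL}y\}$ is $\Sigma_1$ over $\mathrm{HC}$ \cite[Section II.3]{D}, and a set of reals that is $\Sigma_1$ over $\mathrm{HC}$ is $\Sigma^1_2$ \cite[Lemma 25.25]{J}.

A real $h$ is in $\mathcal E$ if and only if some sequence $\langle(g_\xi,x_\xi,d_\xi,h_\xi)\mid\xi\le\delta\rangle$ in $\mathrm{HC}$ obeys the recursion and has $h_\delta=h$. Equation \eqref{e.h} and the requirements on $g_\xi$, $x_\xi$ and $d_\xi$ involve only quantifiers over $\omega$ and over earlier indices. By the first fact, being the $<_{\eL}$-least object meeting such a requirement is $\Sigma_1$. The $\Sigma_1$ relations over $\mathrm{HC}$ are closed under bounded quantification, so $\mathcal E$ is $\Sigma_1$ over $\mathrm{HC}$. The second fact now gives the claim, and with it the theorem.
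\end{proof}

\begin{proof}[Proof of Theorems~\ref{t.main} and~\ref{t.FS}]
Theorem~\ref{t.main} follows by applying Theorem~\ref{t.CH} and Lemma~\ref{l.coding} in $\eL$. By Lemma~\ref{l.sacks}, it covers every extension of $\eL$ by a countable support iteration or product of Sacks forcing. This is the first assertion of Theorem~\ref{t.FS}.

For the second, force over $\eL$ with the countable support product of $\kappa$ copies of Sacks forcing. As GCH holds and $\kappa$ has uncountable cofinality, cardinals are preserved and $\mathfrak c=\kappa$ in the extension \cite{B}. Lemma~\ref{l.sacks} gives $\mathfrak d=\aleph_1$. The family from Theorem~\ref{t.main} is still a $\Pi^1_1$ \emph{med} family, and it has size $\aleph_1$.
\end{proof}

\section{Property ned and small families}\label{s.ned}

Fischer and Schrittesser say that a forcing has \emph{property ned} if the following holds. Whenever $\mathcal F_0\subseteq\baire$ is countable and $\dot f$ is forced to be eventually different from each member of $\mathcal F_0$, there is $h\in\baire$, also eventually different from each member of $\mathcal F_0$, that some condition forces to agree infinitely often with $\dot f$. They derive this property for $\baire$-bounding forcings that add no eventually different real, and they ask about forcings that are not bounding \cite[Section 6]{FS}.

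\begin{cor}
Every forcing that adds no eventually different real has property ned.
\end{cor}

\begin{proof}
The case $\mathcal F_0=\emptyset$ is immediate. Otherwise, list $\mathcal F_0$ as $\langle u_k\mid k\in\omega\rangle$ and apply both parts of Lemma~\ref{l.catch} in a generic extension to obtain $g'\in\Vee$. Choose a total $d\in\Vee$ with $d\perp u_k$ for all $k$. Let $h$ equal $g'$ on its domain and $d$ elsewhere.
\end{proof}

Let $\mathfrak a_e$ be the least size of a \emph{med} family, and $\non(\mathcal M)$ the least size of a non-meager set of reals.

\begin{cor}\label{c.ae}
If $\non(\mathcal M)=\aleph_1$, then $\mathfrak a_e=\aleph_1$.
\end{cor}

\begin{proof}
Let $X\subseteq\baire$ be non-meager of size $\aleph_1$. The functions eventually different from a given $f$ form a meager set, so every $f$ agrees infinitely often with a member of $X$. Let $A\subseteq\omega_1$ code $X$ and a surjection from $\omega$ onto each nonzero countable ordinal. Then $\eL[A]$ computes $\omega_1$ correctly and satisfies CH, and there is no eventually different real over it. Apply Theorem~\ref{t.CH} in $\eL[A]$, with the universe as the outer model.
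\end{proof}

\section{Open questions}\label{s.open}

The proof uses the freedom to overwrite a function on $B_\xi$ while changing nothing else. Maximal cofinitary groups do not offer this freedom, and we leave open the analogues of Theorem~\ref{t.main} and Corollary~\ref{c.ae} for them.
\begin{enumerate}
\item Does $\eL$ contain a $\Pi^1_1$ cofinitary group that is maximal in every outer model with no eventually different real over $\eL$?
\item Does $\non(\mathcal M)=\aleph_1$ imply that some maximal cofinitary group has size $\aleph_1$?
\end{enumerate}

\end{document}
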